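# Scott ranks of Polish metric spaces and inductive definitions on the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, up to an additive error of ω and truncation at ω₁, the classical Scott ranks of computable Polish metric spaces are exactly the closure ordinals of inductive definitions in second-order arithmetic. This identifies the optimal analogue of Nadel's bound. It also shows that every sentence of second-order arithmetic is equivalent to the countability of the Scott rank of some computable Polish metric space. Hence countability of the rank is not a projective property, and for a specific computable space it is independent of ZFC.

## 1. Introduction

View a metric space X as a first-order structure with the relations d(x,y)<q for rational q. For finite tuples, ā ≡₀ b̄ means that aᵢ ↦ bᵢ preserves distances. We put ā ≡_α b̄ if ā ≡₀ b̄ and, for every β<α, every one-point extension of either tuple is ≡_β to a one-point extension of the other. We write ≡_∞ if this holds for all α. The *Scott rank* SR(X) is the least α such that ≡_α and ≡_{α+1} coincide.

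A *presentation* of a Polish metric space is the distance matrix of a dense sequence. The space is *z-computable* if it has a presentation computable from the real z.

### Previous results

- Nadel [N] proved that a z-computable countable structure has rank at most ω₁^z.
- Fokina, Friedman, Koerwien and Nies [FFKN] proved that compact metric spaces have rank at most ω. They asked whether every Polish metric space has countable rank.
- Doucha [D] proved that SR(X) ≤ ω₁ for every Polish metric space X.
- Chan [C] proved Nadel's bound for proper spaces and for rigid spaces, and asked whether it holds in general.
- Chan and Chen [CC] proved Nadel's bound for the *continuous* Scott rank of [BDNT].
- Törnquist [T] recently answered the question of [FFKN] by constructing a Polish metric space of rank ω₁.

Two basic problems remain. Which spaces have countable rank? And what replaces Nadel's bound for those that do? We show that the first has no projective answer, and we solve the second.

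### New results

Let φ(x,S,z) be a formula of second-order arithmetic with an extra predicate S for a set of reals. For fixed z, put

Φ(S) = {x : φ(x,S,z)} and S_α = ⋃_{β<α} Φ(S_β).

The *closure ordinal* ‖Φ‖ is the least α with Φ(S_α) ⊆ S_α. We call Φ an operator *definable from z*. It need not be monotone.

The Scott analysis of a z-computable space is such an induction, applied to codes for pairs of tuples: stage 1+α is the complement of ≡_α. Its closure ordinal lies between SR(X) and 1+SR(X). Our main theorem is a converse.

**Theorem 1.** For every φ there is an algorithm that computes from any real z a presentation of a Polish metric space X with

min(‖Φ‖, ω₁) ≤ SR(X) ≤ ‖Φ‖+ω.

**Corollary 2 (the optimal bound).**

(a) The supremum of the countable Scott ranks of z-computable Polish metric spaces equals the supremum of the countable closure ordinals of operators definable from z.

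(b) If a countable ordinal α is definable from z in second-order arithmetic, then some z-computable Polish metric space satisfies α ≤ SR(X) ≤ α+ω.

(c) No projective map from presentations to codes for countable ordinals bounds the Scott rank on all spaces of countable rank.

Thus the countable ranks of computable spaces go beyond every Δ¹ₙ well-ordering of ω, for every n. By [CC], the continuous ranks of the same spaces, for a computable weak modulus, are at most ω₁^CK.

**Corollary 3 (countability of the rank).**

(a) For every formula ψ(z) of second-order arithmetic there is a computable map z ↦ X_z such that SR(X_z) ≤ ω if ψ(z) holds, and SR(X_z)=ω₁ otherwise.

(b) No projective set of presentations separates the spaces of rank at most ω from those of rank ω₁.

(c) There is a computable Polish metric space whose rank is countable if and only if every real is constructible. If ZFC is consistent, it does not decide whether this rank is countable.

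(d) There is a computable Polish metric space whose rank is countable if and only if projective determinacy holds.

### Outline and credit

Section 2 reduces everything to games on the reals. Section 4 glues a coanalytic family of structures into one Polish metric space while controlling the rank from both sides. Section 5 codes a game by a pair of structures. Section 6 makes these structures rigid and applies the gluing.

Several ingredients adapt known ideas. Our commitment game is a relative of Hella's bijective game [H]. The simulation of existential moves follows "Defender's forcing" [JS]. The use of 𝔽₂-translations is in the spirit of [CFI], and coding bits by pairs of structures follows [AK]. Besides standard normal forms, we use only Doucha's bound and Kleene's theorem on restricted quantification.

## 2. Games on the reals

Players I and II alternately play u₀,v₀,u₁,v₁,… in ω^ω. A *position* is a finite sequence of complete rounds. A *game* Q is a set of positions, called *legal*, that contains the empty position. Define

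π ∈ W_α ⇔ π is legal and ∀β<α ∀u ∃v (π⌢(u,v) ∈ W_β).

The *length* ℓ(Q) is the largest α with ∅ ∈ W_α, or ∞ if ∅ ∈ W_α for all α. It measures how long II can keep the position legal.

**Theorem 4.** If Q is defined from z by a formula of second-order arithmetic, there is a Polish metric space X, computable uniformly from z, with

min(ℓ(Q), ω₁) ≤ SR(X) ≤ ℓ(Q)+ω.

*Proof of Theorem 1 from Theorem 4.* Player I opens with a code for a countable ordinal α. If he does not, he forfeits, meaning that all later positions are legal. Player II then chooses one of two continuations.

In a *countdown*, she must name a smaller ordinal below α in each round, using his code. She can last exactly α.

In a *dispute*, she is the verifier in the usual evaluation game for

∃x (φ(x,S_α,z) ∧ x∉S_α).

The verifier chooses at ∃ and ∨, the opponent chooses at ∀ and ∧, and negation exchanges the roles. An atom y∈S_β is replaced by ∃γ<β φ(y,S_γ,z). The evaluation ends at an arithmetic atom, or when a player fails to make a required choice. If II loses, the position is illegal. If she wins, all later positions are legal.

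The displayed sentence is true exactly when α<‖Φ‖, and then II survives forever. Otherwise I wins the evaluation. The ordinal drops at least once every k rounds, for a constant k, so in that case she lasts less than α+ω.

Hence ℓ(Q)=∞ if ‖Φ‖≥ω₁, and ‖Φ‖ ≤ ℓ(Q) < ‖Φ‖+ω otherwise. ∎

*Proof of the corollaries.* Corollary 2(a) follows from Theorem 1 and the remark before it. For 2(b), require I to open with a code for α and II to count down. For 2(c), suppose such a map is definable from z. Its values on z-computable presentations have a strict countable upper bound definable from z, contradicting 2(b).

For 3(a), make the nonempty positions legal exactly when ψ(z) fails, and use Doucha's bound. A separating set as in 3(b) would then have every projective set as a continuous preimage, contradicting the projective hierarchy theorem. For 3(c), apply 3(a) to "every real is constructible", which holds in L and fails after adding a Cohen real.

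Finally, projective determinacy is a computable list of sentences ψₙ. Let II choose n and then play the verifier for ¬ψₙ. This game has countable length if all ψₙ hold, and length ∞ otherwise. ∎

From now on z is fixed. "Computable" and "primitive recursive" (p.r.) are relative to z, and the construction of X is uniform in z.

Call a game *simple* if I's moves lie in 2^ω and there is a p.r. test on tuples of finite strings of a common length such that:

- a position is legal exactly when all its truncations pass;
- truncations of passing tuples pass.

**Lemma 5.** It suffices to prove Theorem 4 for simple games.

*Proof.* Write "π is legal" as ∀x₁∃y₁…∀x_m∃y_m θ with θ in Π⁰₁(z). In a new game, ordinary rounds are always legal, but I may at any time challenge the current position. The players then play the xᵢ and yᵢ for m rounds, after which positions are legal exactly when θ holds.

By induction on α, a position in the old W_α is in the new W_α, and a position outside the old W_α is outside the new W_{m+α}. So the length increases by at most a finite amount, and legality is now Π⁰₁(z).

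Next let I code x∈ω^ω as 0^{x(0)}1 0^{x(1)}1…. Allow II to object: "your last move has no 1 after place j". A true objection at a legal position makes all later positions legal, and a false objection is illegal. Without an objection, we test only the information decoded so far. This leaves the length unchanged. Finally, every Π⁰₁(z) condition has a p.r. test of the required kind. ∎

## 3. Coloured trees

A *coloured tree* is a countable rooted tree U in which every node has a child, together with a symmetric function c that assigns a natural number to every pair of nodes on the same level. Diagonal pairs are included, and the root has colour 0. Write [U] for the set of infinite branches, and x|n for the node of x on level n.

For tuples of branches, possibly in different coloured trees, x̄ ≡₀ ȳ means that for every n the correspondence xᵢ|n ↦ yᵢ|n preserves equality, inequality and colours. The relations ≡_α are defined from ≡₀ as before. Two coloured trees are ≡_α if their empty tuples are.

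**Lemma 6.** From a computable coloured tree U with at least two branches one can compute a Polish metric space X such that:

(a) if two tuples of branches are ≡_α but not ≡_∞, then SR(X)>α;

(b) if λ is a limit ordinal and ≡_λ-equivalent tuples of branches are always related by an automorphism of U, then SR(X)≤λ.

*Proof.* Put ε(n,j)=3^{−2ⁿ(2j+1)}. Let X=[U]∪{o}, with

d(x,y) = Σ_{n : x|n≠y|n} ( ε(n,0) + ε(n, 1+c(x|n,y|n)) ),

d(x,o) = 1 + Σₙ ε(n, 1+c(x|n,x|n)).

The n-th term of d(x,y) depends only on x|n and y|n. It is zero when they are equal and lies in [ε(n,0), 2ε(n,0)] otherwise, so it is a pseudometric. Also |d(x,o)−d(y,o)| ≤ d(x,y) ≤ 1/2. Thus d is a metric. On [U] it is uniformly equivalent to the usual metric, so X is complete and separable. Choosing a computable branch through each node gives a computable presentation.

The exponents 2ⁿ(2j+1) are distinct, so ternary digits recover the terms of these sums. Hence x̄o ≡_α ȳo in X exactly when x̄ ≡_α ȳ in U. Moreover, o is the only point with no other point at distance less than 1, so it is determined by its ≡₁-class. For α≥1 this gives

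x̄ ≡_{α+1} ȳ in X ⇒ x̄ ≡_α ȳ in U ⇒ x̄ ≡_α ȳ in X,

and the second implication also holds for α=0. Both claims follow. ∎

## 4. Gluing a coanalytic family

Let V=ω^{<ω}, with levels Vₙ. A colouring of V is *tame* if its restriction to each level is p.r. No uniformity in the level is required.

Let Gₙ be the group of automorphisms of V_{≤n} that are p.r. with p.r. inverse. Let G be the group of automorphisms of V whose restrictions all lie in the groups Gₙ. Every element of Gₙ extends to an element of G, and G acts on the tame colourings.

The *commitment game* between tame colourings c and c̃ is played by Spoiler and Duplicator. A position consists of:

- a map φ∈Gₙ carrying c to c̃ on levels ≤n;
- finitely many pairs of branches (x,x̃), such that the two tuples are ≡₀ and φ(x|n)=x̃|n for every pair.

Initially n=0 and there are no pairs. In each move, Spoiler either names a higher level, to which Duplicator must extend φ, or names a branch on either side, for which she must supply a partner. Write c ≃_α c̃ if she has a strategy that can always respond when Spoiler must label his moves with decreasing ordinals below α.

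**Proposition 7.** Let 𝒞 be a G-invariant Π¹₁(z) set of tame colourings on which G acts freely. There is a computable Polish metric space X with the following properties.

(a) If c,c̃∈𝒞, c ≃_{α+1} c̃ and c ≢_∞ c̃, then SR(X)>α.

(b) Suppose that, whenever c,c̃∈𝒞 and (c,x) ≡_γ (c̃,x̃), some g∈G satisfies gc=c̃ and gx=x̃. Then SR(X) ≤ γ+ω.

*Proof.* We put all tame colourings into one tree. Those outside 𝒞 receive "keys", which name all their nodes at once and so prevent them from contributing to the rank.

By the normal form for Σ¹₁ sets, there is a computable test such that c∉𝒞 exactly when some w∈ω^ω makes (c,w|n) pass for all n. We may assume that the test at length n reads finitely many values of c, all on levels ≤n, and that passing is inherited by truncations.

**Construction.** The *base tree* B has as nodes on level n all sequences

σ=((c₁,m₁),…,(cₙ,mₙ)),

where cⱼ is a p.r. colouring of Vⱼ and mⱼ∈ω. A node σ determines a colouring c_σ of V_{≤n}, and a branch b determines a tame colouring c_b.

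The tree U has a root and, on each level n≥1, the following nodes *over* each σ∈Bₙ:

- *ordinary nodes* (σ,s), with s∈Vₙ;
- *key nodes* (σ,g,w,k), with g∈Gₙ and w,k∈ωⁿ, such that (g⁻¹c_σ,w) passes the test.

They are ordered by coordinatewise extension. To each key node we also attach an infinite chain of *stop nodes*.

A pair of nodes over the same σ gets a positive colour. It records their kinds, together with:

- c_σ(s,s′), for (σ,s) and (σ,s′);
- g⁻¹s, for (σ,s) and (σ,g,w,k);
- {w,w′}, for two key nodes.

All other pairs get colour 0.

The branches of U are the ordinary branches (b,x), the infinite keys, and the stopped keys. Since 𝒞 is invariant, there is an infinite key over b exactly when c_b∉𝒞. Also,

(b,x) ≡_β (b̃,x̃) implies (c_b,x) ≡_β (c_{b̃},x̃),  (1)

because ordinary branches over b must be answered by ordinary branches over b̃.

**Computability.** The p.r. colourings of each level have a uniformly computable enumeration with infinite repetitions. So do the p.r. families (π_s)_{s∈Vₙ} of permutations of ω with p.r. inverses. To see this, run through pairs of p.r. functions and test on growing finite sets that they are mutually inverse. If the test fails, complete the finite part already defined to a family that moves only finitely many pairs (s,i).

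These families describe the extensions of an element of Gₙ to G_{n+1}. Use indices in these enumerations as names for children, with the repetitions playing the roles of mⱼ and k. This gives a computable copy of U, since no colour requires deciding whether two indices name the same function. Let X be given by Lemma 6.

**Symmetries.** A *partial symmetry* is an isomorphism f between subtrees of B, together with elements h_σ∈G_{|σ|} for σ∈dom f, such that h_τ extends h_σ when τ extends σ, and c_{fσ}=h_σc_σ. It induces the colour-preserving map

(σ,s) ↦ (fσ,h_σs),  (σ,g,w,k) ↦ (fσ,h_σg,w,k),

with stop nodes following their keys.

Suppose only finitely many children of σ∈dom f lie in dom f. Then the partial symmetry extends to a bijection from the children of σ onto those of fσ. Indeed, extend h_σ to some h∈G_{n+1}, where n=|σ|. For each p.r. colouring c′ of V_{n+1}, match the infinitely many unused children of σ carrying c′ with the infinitely many unused children of fσ carrying hc′. Call this the *extension property*.

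**Proof of (a).** Choose b,b̃ with c_b=c and c_{b̃}=c̃. Duplicator maintains a position of the commitment game, with map φ∈Gₙ. She also maintains a partial symmetry from the nodes not properly extending b|n onto the nodes not properly extending b̃|n, with f(b|n)=b̃|n and h_{b|n}=φ.

She answers an ordinary branch over b by a branch move in the commitment game. Any other branch eventually stops or leaves b, because there is no infinite key over b. For such a branch she requests a level beyond that point, enlarges the partial symmetry by the extension property, and answers with the induced map. Moves on the other side are treated symmetrically.

This preserves ≡₀. For two branches answered in the same way this is clear. For a mixed pair, both answers agree with the induced map on levels ≤n. Above level n, the two nodes are distinct and have colour 0 on both sides.

Each move costs one move of the commitment game. So, after one initial move, we obtain (b,x) ≡_α (b̃,x̃). By (1) these branches are not ≡_∞. Apply Lemma 6(a).

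**Proof of (b).** Suppose p̄ ≡_{γ+ω} q̄ in U. Call b a *base branch* of a tuple if some unstopped member lies over b. The base branches of p̄ and q̄ correspond by a bijection b↦b̃ that preserves splitting levels.

Extend the tuples finitely often, keeping them ≡_{γ+2}, so that on both sides:

- every key node on a stopped member lies over a node of a base branch;
- over every base branch b with c_b∉𝒞, some member is an infinite key.

Then c_b∈𝒞 exactly when c_{b̃}∈𝒞.

For each base branch b there is h_b∈G such that any γ-equivalent answer to (b,x), over these tuples, equals (b̃,h_bx). If c_b∈𝒞, this follows from (1) and the hypothesis, and freeness makes h_b independent of x. Otherwise take h_b=g̃g⁻¹, where g and g̃ come from corresponding infinite keys.

Making two moves, we get, for all base branches b,b′ and all x,x′,

p̄, (b,x), (b′,x′) ≡₀ q̄, (b̃,h_bx), (b̃′,h_{b′}x′).

This has four consequences:

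- h_bc_b=c_{b̃};
- h_b and h_{b′} agree on V_{≤n} whenever b|n=b′|n;
- an ordinary member (b,x) of p̄ corresponds to (b̃,h_bx);
- a key node (b|n,g,w,k) on a member of p̄ corresponds to (b̃|n,h_bg,w,k̃) for some k̃.

The first two give a partial symmetry on a finite union of branches. By the extension property it extends to all of B. The induced automorphism carries p̄ to q̄, except possibly for the k-coordinates.

Colours ignore those coordinates, and the two tuples have the same splitting pattern. So at each node, among the children with given (σ,g,w), the required correction is a finite partial injection on the last digit of k. Extend these injections to permutations. We obtain an automorphism carrying p̄ to q̄, and Lemma 6(b) applies. ∎

## 5. Coding a game by two coloured trees

Fix a simple game Q and a nonempty well-founded tree T⊆ω^{<ω}. Write rk(t) for the rank of t in T, and rk(T)=rk(∅). Let Zₙ be the finite set of sequences outside T with code less than n.

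Let Q_T be the game in which II attaches an extra integer to each move of Q, and these integers must form a node of T. Induction on α shows that

ℓ(Q_T)=min(ℓ(Q), rk(T)).

The game Q_T has a legality test as in the definition of a simple game, except that at length n it also consults Zₙ. In this section W_α refers to Q_T.

We define two coloured trees N⁰ and N¹. Their branches are matrices with finitely many infinite rows, and each row records a round of the game. A row may "point at" possible next rows, and thereby make a move for II. Only a row that is pointed at may end up pointing at nothing. A row can change its pointer by paying with a counter. Well-foundedness of T allows only finitely many payments, while a large rank of T gives Duplicator room to hide her choices.

### 5.1 Definitions

A *counter* is a finite subset of ω^{<ω}, regarded as a vector over 𝔽₂ with basis elements [t]. Define a linear map ∂ by ∂[t⌢i]=[t] and ∂[∅]=0.

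A *letter* is a natural number, and a *word* is a sequence of letters. Fix a p.r. coding by even numbers of the expressions

(a,i,gift),  (a,i,keep,a′),  (a,i,pay,x,P,m).

Here a,a′,m∈ω, i∈{0,1}, x is a counter, and P is the symbol ⊥ or a finite family of words. All other letters are *void*. We call a and i the *digits* of the letter. The *tracks* v(r) and u(r) of a word r without void letters are its sequences of digits a and i, respectively.

The words we use carry a counter x(r) and a pointer P(r). For the empty word these are [∅] and ⊥. Appending a letter updates them as follows.

- A gift letter retains the counter and sets the pointer to ⊥.
- A keep letter retains the counter and replaces P by P′, where P′(s⌢j)=P(s)⌢(a′,j,gift) for j∈{0,1}.
- A pay letter installs its own x and P.

A *matrix of length n* is a sequence of k≥0 words of length n, called rows. There is one rowless matrix of each length. Columns are numbered from 0. Write M|j for the truncation to length j, and (M,r) for M with the row r added.

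Let x(M) and P(M) be those of the last row. A rowless matrix has counter [∅] and pointer ⊥, with one exception: in N¹, the rowless matrix of length n+1 has pointer

P(s)=((0,s(j),gift))_{j<n}, for s∈2ⁿ.

This is the only difference between the definitions of N⁰ and N¹.

We define *alive* matrices by recursion on length, and then on the number of rows. Other matrices are *dead*. Rowless matrices and matrices of length 0 are alive.

If M is alive of length n, a *pointer over M* is either ⊥ or a family (P(s))_{s∈2ⁿ} such that every (M,P(s)) is alive, u(P(s))=s, and v(P(s)) is independent of s. Denote this common value by v(P).

A *context* is a pair (L,r), where L is a matrix of length n+1 and r is a word of length n. It is *live* if both L and M=(L|n,r) are alive. Write M=(r₀,…,r_k). A letter e is *admissible* in a live context in the following cases.

- It is a gift letter, and r is one of the words of P(L).
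- It is a pay letter with ∂x=x(r), and its P is a pointer over M.
- It is a keep letter, P(r)≠⊥, the new pointer P′=P(re) is a pointer over M, and the tuple (u(r₀),v(r₁),u(r₁),…,v(r_k),u(r_k),v(P′)) passes the legality test of Q_T.

The matrix (L,re) is alive if the context is live, e is admissible, and no counter of an initial segment of re meets Z_{n+1}.

The tree of N^ε has a root, and its nodes on level n+1 are the matrices of length n with at least one row, ordered by truncation. We identify it with V by a p.r. isomorphism. The diagonal colour of M records its number of rows, whether it is alive, and, if so, the tracks of all its rows. The colour of two distinct matrices records whether one is obtained from the other by deleting the last row. These colourings are tame, since each level uses only finitely much of T.

### 5.2 Equivalence implies survival

Branches are infinite matrices. Such a matrix is *alive* if all its truncations are.

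All counters in an alive infinite matrix are subsets of T. Each of its rows contains only finitely many pay letters. Otherwise there would be counters x₀=[∅],x₁,… contained in T with ∂x_{j+1}=xⱼ. Every element of xⱼ would have a child in x_{j+1}, giving an infinite branch of T.

A keep letter cannot directly follow a gift letter. So the last row eventually consists only of keep letters or only of gift letters. Call the matrix *pointing* or *blank* accordingly. The rowless infinite matrix, which stands for the empty tuple, is pointing in N¹ and blank in N⁰.

The pointers of a pointing matrix ξ converge to infinite words P_ξ(u), for u∈2^ω, with a common v-track v_ξ. The admissibility rules give the following facts.

**(F1)** If ξ=(r₀,…,r_k) is pointing, then π(ξ)=(u(r₀),v(r₁),…,u(r_k),v_ξ) is legal. For the rowless matrix, put π(ξ)=∅.

**(F2)** If ξ is pointing, then (ξ,P_ξ(u)) is alive and blank for every u.

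**(F3)** If (ξ,r) is alive and blank, then ξ is pointing and r=P_ξ(u(r)).

**Lemma 8.** If N¹ ≡_α N⁰, then α ≤ ℓ(Q_T).

*Proof.* We show by induction on α that π(ξ)∈W_α whenever ξ is pointing in one structure, ξ̃ is blank in the other, and ξ ≡_α ξ̃.

The position is legal by (F1). Given β<α and u, let Spoiler play (ξ,P_ξ(u)). A β-equivalent answer has the form (ξ̃,r̃), is alive, and has the same tracks. By (F3) it is not blank. So it is pointing, with position π(ξ)⌢(u,v) for some v. By (F2) and the induction hypothesis with the sides exchanged, this position lies in W_β.

Now apply the claim to the rowless matrices. ∎

### 5.3 Survival implies equivalence, even with commitments

**Lemma 9.** If α ≤ ℓ(Q_T) and ω·α ≤ rk(T), then N¹ ≃_α N⁰.

*Proof.* We call N¹ the left side and N⁰ the right side.

**Step 1: matchings.** For t∈T of length n and j≤n, let Fⱼ be the span of [t|0],…,[t|j]. Adding an element of Fⱼ to a counter does not change its intersection with any Z_m. Call a matrix M of length j *high* if x(M)∈Fⱼ and every word of P(M) has counter in F_{j−1}. Rowless matrices are high.

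Consider bijections φ of the matrices of length ≤n that preserve both dimensions and commute with deleting the last row or the last column. Such a map sends each context (L,r) to a context (L̃,r̃). It is specified by one permutation θ of the letters for each context:

φ(L,re)=(L̃, r̃θ(e)).

If φ preserves aliveness and the tracks of alive matrices, it carries pointers over M bijectively to pointers over φM. Write φP for the image, with φ⊥=⊥. Call an alive M *synchronised* if P(φM)=φP(M).

A *t-matching* is such a map that is p.r. with p.r. inverse, carries the alive matrices on the left exactly onto those on the right, and satisfies the following conditions.

- **(M1)** If M is alive of length j, then M and φM have the same tracks, and x(M)+x(φM)∈Fⱼ.
- **(M2)** If M is alive, then M is synchronised, or both M and φM are high.
- **(M3)** In a live context, θ fixes every gift letter that is admissible on both sides.

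For t=∅, the identity is a matching.

**Step 2: extending a matching.** Let t′∈T be a child of t. Define a linear map λ:Fₙ→F_{n+1} by λ[t|j]=[t′|(j+1)]. Then ∂λ is the identity.

We extend φ to length n+1 by recursion on the number of rows. In a context that is not live, let θ be the identity.

Consider a live context (L,r), with image (L̃,r̃), and put M=(L|n,r). Call a keep or gift letter e *shared* if it is admissible on both sides and P(r̃e)=φP(re).

*Claim.* If a keep or gift letter is admissible on some side but is not shared, then x(r),x(r̃)∈Fₙ.

For a gift letter, exactly one of r and r̃ belongs to the pointer above it. So L is not synchronised, and L and L̃ are high by (M2). Hence one of the two counters is in Fₙ, and so is the other by (M1).

For a keep letter, suppose M were synchronised. By (M3), φ fixes the gift letters appended to the words of P(M). So the two updated pointers correspond under φ, and their words are alive simultaneously. The legality test sees the same tracks on both sides. The letter would therefore be shared. Thus M is not synchronised, and (M2) proves the claim.

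Now define the *standard permutation* θ. It fixes the shared letters. Sort the other admissible letters on the left into *bins*:

- the letter (a,i,pay,x,P,m) goes into the bin (a,i,x,P);
- an unshared keep or gift letter e with digits a,i goes into the bin (a,i,λx(r),P(re)).

The second rule makes sense by the claim. Do the same on the right. Every bin is infinite, because of the parameter m.

Put d=λ(x(r)+x(r̃)). The rule

(a,i,x,P) ↦ (a,i,x+d,φP)

is a bijection from left bins to right bins. Let θ map each bin onto its partner in increasing order. Let it also map the inadmissible letters on the left onto those on the right in increasing order.

For every admissible e, the letters e and θ(e) have the same digits, and

P(r̃θ(e))=φP(re),  x(re)+x(r̃θ(e))∈F_{n+1}.  (2)

The counter condition is clear for shared letters and for two pay letters. If either of two partner bins contains an unshared letter, then by the claim all counters produced by those bins lie in F_{n+1}.

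By (2) and (M1), the conditions involving Z_{n+1} agree on the two sides. So aliveness is preserved, (M1)–(M3) hold, and every alive matrix produced by a standard permutation is synchronised.

The extension and its inverse are p.r. They are defined by recursion on rows from the old φ and finite data. The searches in the order-preserving bijections are bounded, using the pay letters in each bin and the odd numbers, which are void.

**Step 3: swaps.** In a live context, suppose that:

- x(r),x(r̃)∈Fₙ;
- e is a gift letter admissible only on the left;
- ẽ is a keep or pay letter admissible on the right, with the same digits as e;
- (L̃,r̃ẽ) is high.

We may modify the standard permutation by exchanging its values at e and θ⁻¹(ẽ), so that e maps to ẽ.

Indeed, the matrices produced by e and ẽ are high. By (2) and (M1), so are their standard partners. All four letters have the same digits and produce counters contained in T. Hence aliveness, (M1) and (M2) are preserved. No gift letter admissible on both sides is involved, so (M3) is preserved too.

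We call this modification, or its mirror image, a *swap*. Performing swaps in finitely many contexts during the recursion of Step 2 still yields a t′-matching.

**Step 4: Duplicator's invariant.** Let β be Spoiler's last ordinal, initially α. Duplicator maintains:

- a node t∈T, of length n, with rk(t)≥ω·β;
- a t-matching φ;
- a finite set 𝓕 of pairs (ξ,ξ̃) of infinite matrices with φ(ξ|n)=ξ̃|n.

The set 𝓕 contains the rowless pair and all pairs played so far. It is closed under passing to the *parent* pair, obtained by deleting the last rows. Distinct pairs have distinct truncations to length n. Each pair has one of three types.

- **Dead type.** The matrix ξ|n is dead, and the last rows agree from column n on.
- **Copy type.** Both matrices are alive and have the same tracks. From column n on, their last rows agree and consist only of gift letters or only of keep letters. In the keep case, ξ|n is synchronised.
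- **Game type.** Both matrices are alive and have the same tracks, and their truncations to length n are high. One is blank, and the other is pointing with position in W_β. If they have rows, then from column n on their last rows consist only of gift letters and only of keep letters, respectively, and the parent pair also has game type.

Initially t=∅ and 𝓕 contains only the rowless pair, which has game type.

These data give a valid position of the commitment game, in which Duplicator reveals only the requested part of φ. Up to length n, colours and equalities are preserved by φ. Beyond n, diagonal colours are preserved by the description of the types. Equality and the row-deletion relation are preserved because 𝓕 is closed under parents and its pairs are already separated at length n.

To *advance*, Duplicator passes to a child of t and applies Step 2. At each pair of game type with at least one row, she makes the swap that matches its letters in column n. This swap is allowed: the gift letter is inadmissible on the other side, whose parent has pointer ⊥, and a keep letter preserves highness. Different pairs use different contexts.

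At pairs of dead type, θ is the identity. At pairs of copy type, the next letter is shared. So advancing preserves φ(ξ|n)=ξ̃|n and all three types. Duplicator answers a level request by advancing.

**Step 5: answering a branch.** Suppose Spoiler plays a branch, with ordinal β′<β. We describe the case where it is on the left; the other case is symmetric. Duplicator adds its rows one at a time. So let ξ=(η,r) be new, with (η,η̃)∈𝓕.

She first advances until n≥1 and both of the following hold:

- ξ|(n−1) is not a truncation of a left member of 𝓕;
- either ξ|n is dead, or ξ is alive and r consists, from column n−1 on, only of keep letters or only of gift letters.

Swaps occur only along members of 𝓕. Hence ξ|n is synchronised if it is alive. Write φ(ξ|n)=(η̃|n,r̃). She must extend r̃ to an infinite word. Note that if ξ is alive, then η̃ is alive and has the same tracks as η.

*Case 1: ξ|n is dead.* She copies the remaining letters of r. The new pair has dead type.

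*Case 2: r ends in keep letters.* She again copies. The counters along r, and along the words P_ξ(u), are subsets of T by aliveness and (F2). By (M1) and synchronisation, the same holds for the counters along r̃ and along the words of P(r̃). None of these counters changes again.

The pointed words grow by gift letters, which are admissible because the words are pointed at. The legality tests see the same tracks as on the left. By induction on length, the new right matrix is alive. The pair has copy type.

*Case 3: r ends in gift letters, and (η,η̃) has copy type.* By (F3), η is pointing and r=P_η(u) for u=u(r). The matrix η|n is synchronised, and the last rows of η and η̃ have the same keep letters from column n on. By (M3), the gift letter in column n−1 has been copied. Copying the rest of r therefore produces P_η̃(u). By (F2), the new pair has copy type.

*Case 4: r ends in gift letters, and (η,η̃) has game type.* By (F3), η is the pointing member, so π(η)∈W_β. Choose v with

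π(η)⌢(u(r),v) ∈ W_{β′}.

The word r|(n−1) belongs to P(η|n), and η|n is high. Hence x(r|n)∈Fₙ, and x(r̃)∈Fₙ by (M1). Define a pointer over (η̃|n,r̃) by

P(s)=((v(j),s(j),pay,[t|(j+1)],⊥,0))_{j<n}, for s∈2ⁿ.

Its words have counter [t]∈Fₙ, and v(P)=v|n.

Let λ be the map for the next advance. In column n, Duplicator puts a pay letter with counter λx(r̃) and pointer P. In each column m>n, she puts a keep letter with a′=v(m−1). All these letters have the same digits as the corresponding letters of r.

The counters involved are subsets of T, and the chosen position is legal. So the resulting matrix is alive and pointing, with position π(η)⌢(u(r),v). Its truncation to length n+1 is high. She advances once, with an additional swap that matches the two new letters in column n. The new pair then has game type, with β′ in place of β.

Case 4 can occur only at the first new row of Spoiler's matrix, since any new pair of game type is blank on Spoiler's side. So the single decrease from β to β′ suffices.

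Finally, the number of advances needed for a move has a finite bound that depends only on that move and the current data. Since rk(t)≥ω·β, Duplicator can choose beforehand an extension of t by that many steps with rank at least ω·β′. This maintains the invariant. ∎

## 6. Rigidity and the proof of Theorem 4

We now attach to every node a label written with copies of N⁰ and N¹. Spoiler can read the labels once he can distinguish these two structures.

Build a tree from *blocks*, each a copy of the underlying tree of N⁰ and N¹. Start with one initial block. For every node μ, in any block, and every i∈ω, attach a new block (μ,i) whose root is a child of μ. Call i the *index* of that block. Identify the resulting tree with V by a p.r. isomorphism, and fix a p.r. injective coding μ↦#μ of its nodes.

For ε∈{0,1}, give the initial block *sign* ε. Give the block (μ,i) sign 1 if i=#μ, and sign 0 otherwise. Define a colouring c_T^ε on the positive levels as follows.

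- Two nodes in different blocks get colour 0.
- Two nodes in the same block, of sign δ, get a positive colour recording their colour in N^δ.
- A diagonal colour also records whether the node is the root of a block and, if so, its index. On level n+1 it further records whether the sequence with code n belongs to T.

Signs are not recorded. The colouring is tame, and it is computable uniformly from T and z.

**Lemma 10.** Let T and T′ be well-founded, and put ρ=ℓ(Q_T)+1. If (c_T^ε,x) ≡_{ρ+1} (c_{T′}^{ε′},x′), then T=T′, ε=ε′ and x=x′.

*Proof.* The diagonal colours give T=T′.

Suppose two ≡_ρ-equivalent branches pass through block roots on the same level. A branch that stays in one of these blocks must be answered by a branch that stays in the other. Hence the blocks are ≡_ρ, and by Lemma 8 they have the same sign. In particular ε=ε′.

Let μ=x|n and μ′=x′|n. Play a branch through the root of the block (μ,#μ). A ρ-equivalent answer passes through the root of (μ′,#μ). That block must have sign 1, so μ′=μ. ∎

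**Lemma 11.** If N¹ ≃_α N⁰, then c_T¹ ≃_α c_T⁰.

*Proof.* Duplicator pairs the initial blocks. Whenever she matches μ with μ̃, she pairs (μ,i) with (μ̃,i) for every i. In each pair of blocks she runs a separate commitment game. She uses the identity if the signs agree, and otherwise a fixed winning strategy or its mirror image.

She passes a request for level m to every pair of blocks with roots on a level j<m, as a request for level m−j. She does this in order of increasing j.

A branch determines a finite path or a branch in each block that it visits. She extends each finite path to a branch of its block, plays these branches successively in the corresponding games, and concatenates the relevant parts of the answers.

Each move causes at most one move, with the same ordinal, in each pair of blocks. So all the strategies can respond, and their responses preserve equalities and colours.

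It remains to check that each commitment lies in G_m. Only finitely many pairs of blocks with roots below level m have been visited by played branches. Among the others, pairs with the same root level and the same signs have received identical requests, and so have given identical answers. The commitment and its inverse are therefore assembled from finitely many p.r. maps by p.r. case distinctions. ∎

*Proof of Theorem 4.* By Lemma 5, assume that Q is simple. Put

𝒞 = { g c_T^ε : g∈G, ε∈{0,1}, T a nonempty well-founded tree }.

This is a G-invariant set of tame colourings. By Lemma 10, G acts freely on it.

We check that 𝒞 is Π¹₁(z). From any colouring c, read a candidate T(c) off the diagonal colours along the leftmost branch. Then c∈𝒞 exactly when T(c) is a nonempty well-founded tree and some ε and g satisfy

g∈G and g c_{T(c)}^ε=c.

The displayed condition is arithmetical in g, c and z. For well-founded T(c) and fixed ε, it has at most one solution g, by freeness. Any solution is therefore Δ¹₁(c,z). Kleene's theorem [M, 4D.3] says that Π¹₁ relations are closed under the quantifier "there exists g∈Δ¹₁(c,z)". Hence 𝒞 is Π¹₁(z), uniformly in z.

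Let X be the space given by Proposition 7.

*Upper bound.* Suppose ℓ(Q)<∞. Since ℓ(Q_T)≤ℓ(Q) for every T, Lemma 10 gives the hypothesis of Proposition 7(b) with γ=ℓ(Q)+2. Thus SR(X) ≤ ℓ(Q)+ω.

*Lower bound.* Let α<min(ℓ(Q),ω₁). Choose a well-founded T with rk(T)≥ω·(α+1). Then ℓ(Q_T)≥α+1. Lemmas 9 and 11 give c_T¹ ≃_{α+1} c_T⁰, while Lemma 10 gives c_T¹ ≢_∞ c_T⁰. By Proposition 7(a), SR(X)>α. ∎
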